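\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Saturated Shunkov Groups]{Shunkov Groups Saturated with Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a periodic Shunkov group saturated with finite simple groups of Lie type of bounded rank is a simple group of Lie type over a locally finite field. The types and the characteristics may vary arbitrarily. This answers Problem 14.101 of the Kourovka Notebook for Shunkov groups, and in particular for binary finite groups.
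\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $\mathfrak X$ a class of groups. One says that $G$ is \emph{saturated} with $\mathfrak X$ if every finite subgroup of $G$ lies in a subgroup belonging to $\mathfrak X$. By work of Belyaev, Borovik, Hartley--Shute \cite{HS} and Thomas \cite{Th}, a locally finite group saturated with finite simple groups of Lie type of bounded rank is a simple group of Lie type over a locally finite field. A.~K.~Shlepkin \cite[Problem 14.101]{Ko} asked whether this holds for periodic groups.

The question has long been studied for \emph{Shunkov groups}. These are the groups $G$ such that, for every finite subgroup $F$, any two conjugate elements of prime order in $N_G(F)/F$ generate a finite subgroup. Golod's examples show that periodic Shunkov groups need not be locally finite. For Shunkov groups, individual series of rank one were treated in \cite{AKS}, arbitrary groups of rank one in \cite{S1}, and linear and unitary groups of degree three in odd characteristic in \cite{S2}. A.~A.~Shlepkin \cite{S4} posed the general question for this class.

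For arbitrary periodic groups the answer is positive in rank one \cite{S3}, in $2$-rank two \cite{LSS}, and for orthogonal groups of fixed odd dimension in odd characteristic \cite{LM}. See \cite{MMLM, WGLM} for recent work on unitary groups of degree four and on symplectic groups. These results concern small rank or a single family of groups. We allow all ranks, types and characteristics together:

\begin{theorem}\label{t:main}
Let $G$ be a periodic Shunkov group saturated with finite simple groups of Lie type of rank at most $n$. Then $G$ is a simple group of Lie type over a locally finite field.
\end{theorem}

A group is \emph{binary finite} if any two of its elements generate a finite subgroup. Such groups are periodic Shunkov groups.

\begin{cor}
A binary finite group saturated with finite simple groups of Lie type of bounded rank is locally finite.
\end{cor}

We do not settle Problem 14.101 for periodic groups without the Shunkov property. Nor do we treat nonperiodic Shunkov groups, which the question in \cite{S4} also allows.

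The proof constructs a subgroup $M$ of Lie type and then applies the following criterion.

\begin{theorem}\label{t:main2}
Let $G$ be as in Theorem \ref{t:main}. Let $M\le G$ be the union of an ascending chain of simple groups $X(q_i)$ of fixed type, of rank at most $n$, and of fixed characteristic. Let $\e=\pm1$. In odd characteristic assume that $q_i\equiv\e \pmod 4$. In characteristic $2$ assume that the multiplicity of $q-\e$ in the order of $X(q)$ is at least that of $q+\e$. For Suzuki and Ree groups assume that $\e=1$.

Let $\ell$ be a sufficiently large prime dividing every $q_i-\e$, and let $P$ be an elementary abelian $\ell$-subgroup of $M$ of maximal rank. If $P$ is noncyclic and every finite subgroup of $G$ containing $P$ lies in $M$, then $G=M$.
\end{theorem}

\section{Proof of Theorem \ref{t:main}}

We show that either $G$ is covered by known results or it has a subgroup $M$ as in Theorem \ref{t:main2}. In the latter case $G=M$ is locally finite, and \cite{HS, Th} apply.

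\subsection{Notation and Known Results}\label{s:known}

A \emph{member} is a subgroup $L\le G$ which is a finite simple group of Lie type of rank at most $n$. We may assume that $n$ bounds the rank of the ambient adjoint algebraic group $\bar L$. Tori and Levi subgroups of $L$ are the intersections with $L$ of rational tori and Levi subgroups of $\bar L$. Let $c$ be the largest order of a Weyl group of rank at most $n$. A number is \emph{large} if it exceeds a bound depending only on $G$, and a group is large if its order is. We write $\SL^+$ and $\SL^-$ for the linear and unitary groups.

We use three results on periodic groups.

\begin{itemize}
\item[(P1)] A periodic group having an involution with finite centralizer is locally finite \cite{Shu}.
\item[(P2)] In a periodic group, either the maximal $2$-subgroups are finite and conjugate, or every finite $2$-subgroup lies in arbitrarily large finite $2$-subgroups (Shunkov; see \cite{S3}).
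\item[(P3)] Theorem \ref{t:main} holds if $G$ has $2$-rank two \cite{LSS}, or if all members have twisted rank one \cite{S3}.
\end{itemize}

We also use the following facts about a member $L$ defined over $\mathbb F_q$. General references are \cite{GLS, MT}.

\medskip\noindent(L1) Let $q$ be large and $\e=\pm1$, with $\e=1$ for Suzuki and Ree groups. An \emph{$\e$-torus} $T$ is the centralizer in $L$ of a Sylow torus for the polynomial $q-\e$. It is a maximal torus. Its \emph{rank} $r$ will mean the dimension of the Sylow torus. The group $W=N_L(T)/T$ is an irreducible real reflection group of rank $r$.

Each reflection $s\in W$ is induced by a subgroup $J_s$ normalized by $T$. This is $\SL_2(q^k)$ or $\PSL_2(q^k)$ with $k\le3$, or $\SL_3^{-\e}(q)$, or $\Sz(q)$ (for $r\ge 2$). If $\ell\mid q-\e$ is a large prime, then $P=\{x\in T:x^\ell=1\}$ has rank $r$ and $C_L(P)=T$. For a hyperplane $Q$ of $P$, the group $C_L(Q)$ is $TJ_s$ if $Q=C_P(s)$ for a reflection $s$, and is $T$ otherwise.

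\medskip\noindent(L2) Let $\ell$ be a large prime dividing $|L|$, other than the characteristic. The Sylow $\ell$-subgroups are abelian. Let $P$ be a maximal elementary abelian $\ell$-subgroup. Its automizer $N_L(P)/C_L(P)$ is a nontrivial irreducible complex reflection group of order at most $c$, reduced modulo $\ell$. It is real only in the situation of (L1); see \cite{BM, BMM}. If $P$ is noncyclic, then $L$ is generated by the centralizers of the hyperplanes of $P$ \cite{Se}. The centralizer of an abelian subgroup involving only large primes other than the characteristic is a Levi subgroup.

If the automizer has order $2$ and $P$ is cyclic, then $L$ is $\PSL_2(q)$, $\PSL_3^\pm(q)$, $\Sz(q)$ or ${}^2G_2(q)$. In these groups $C_L(P)$ is cyclic, all involutions are conjugate, and some involution $v$ inverts $P$. For $q$ even, $|C_L(P)|$ is odd. For $q$ odd, $L=\langle P,C_L(v)\rangle$, and the automizer of each four-group has order divisible by $3$.

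\medskip\noindent(L3) If the characteristic $\ell$ is large, then $\ell$-subgroups have exponent $\ell$. If $R$ is an abelian $\ell'$-subgroup and $U\ne1$ is a Sylow $\ell$-subgroup of $C_L(R)$, then the automizer of $U$ in $C_L(R)$ has order at least $(\ell-1)/2$.

\medskip\noindent(L4) Let $q$ be large and odd, and exclude Ree groups. An $\e$-torus with $q\equiv\e\pmod4$ is called \emph{standard}. A maximal torus is standard if and only if its normalizer contains a Sylow $2$-subgroup. Indeed, any other maximal torus has smaller $2$-part, and the $2$-part of its Weyl group is no larger, except possibly in ${}^2D_{2m}$ and ${}^3D_4$, where one compares the orders directly.

If $L$ has $2$-rank at least $3$, a standard torus $T$ has rank at least $2$. Moreover, $T$ is then the centralizer of the elements $\alpha^\vee(\sqrt{-1})$ in its Sylow torus, for $\alpha$ long. This holds because each such element determines $\alpha$, and no root vanishes on all of them.

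\medskip\noindent(L5) In odd characteristic, the fixed points of a finite $2$-group acting on a connected reductive group form a reductive group whose component group is a $2$-group. Together with the Borel--Tits theorem in characteristic $2$, this gives the following. If $R\ne1$ is a $2$-subgroup of $L$ and $Z(R)$ is a Sylow $2$-subgroup of $C_L(R)$, then $C_L(R)$ is abelian.

\subsection{Three Lemmas}

The first lemma is a familiar use of the Shunkov property.

\begin{lemma}\label{l:ab}
Let $H$ be a periodic Shunkov group and $\pi$ a set of primes. If the $\pi$-elements of every finite subgroup form an abelian subgroup, then so do those of $H$.
\end{lemma}

\begin{proof}
Let $R$ be a maximal abelian normal $\pi$-subgroup. Every $\pi$-element $g$ centralizes $R$, since $R\langle g\rangle$ is locally finite. Suppose that $g\notin R$ and $g^p\in R$ with $p$ prime. For $h\in H$, the $\langle h\rangle$-conjugates of $g^p$ generate a finite group normalized by $g$ and $h$. So $\langle g,g^h\rangle$ is finite, and hence abelian. Then $R\langle g^H\rangle$ is an abelian normal $\pi$-subgroup, a contradiction.
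\end{proof}

\begin{lemma}\label{l:prime}
Let $P\times R\le G$ be finite abelian, where $P\neq1$ is an $\ell$-group and $\ell$ is large. Suppose that $R$ is a $2$-group or involves only large primes other than $\ell$. Suppose also that $D=C_G(PR)$ is abelian, and that $N=N_G(D)$ satisfies $|N:D|\le c$ and $C_N(P)=D$. Then $C_G(P)=D$, and no member of characteristic $\ell$ contains $P$.
\end{lemma}

\begin{proof}
Let $P\le F\le PR$ with $C_G(F)=D$. Every subgroup between $F$ and $D$ has its normalizer in $N$. Let $L\ge F$ be a member and $p$ a prime dividing $|F|$. Put $Y=C_L(F_{p'})$, and let $U\ge F_p$ be a Sylow $p$-subgroup of $Y$. Then $N_Y(U\cap D)\le N$, and this normalizer lies in $C_N(P)=D$ if $p\ne\ell$. As $\ell>c$, we get $U\le D$ and $N_Y(U)\le N$ in all cases. By (L3), the characteristic of $L$ is not a large prime dividing $|F|$.

Now let $P\le F_1<F$ with $|F:F_1|=p$, and let $h\in C_G(F_1)$. By the Shunkov property we can choose $L\ge\langle F,F^h\rangle$. The group $Y$ is a Levi subgroup containing $F^h$. Since $N_Y(U)\le D$, it has a normal $p$-complement by Burnside's theorem. If $p=2$, then $Y$ is a torus. If $p$ is large, then $U$ is central in $Y$. Either way $Y\le C_G(F)=D$. Thus $F^h\le D$, so $D\le D^h$ and $h\in C_N(P)=D$. Hence $C_G(F_1)=D$, and the lemma follows by induction.
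\end{proof}

\begin{lemma}\label{l:nil}
Let $H$ be periodic and let $A$ be a finite abelian $2$-subgroup. If $D=C_H(A)$ is abelian and self-normalizing, then every finite subgroup of $H$ has abelian Sylow $2$-subgroups and a normal $2$-complement.
\end{lemma}

\begin{proof}
Call a finite $2$-subgroup $F\le D$ good if every finite $2$-subgroup $R\ge F$ is conjugate under $C_H(F)$ into $D$. If $F\ge A$, then $N_R(R\cap D)\le D$, so $R\le D$ and $F$ is good.

Suppose that $F$ has index $2$ in a good subgroup $F\langle x\rangle$. We prove that $F$ is good by induction on $|R|$. We may assume that a subgroup $R_1\ge F$ of index $2$ in $R$ lies in $D$. Then $\langle R,x\rangle/R_1$ is generated by two elements of order at most $2$, so it is finite. Hence $\langle R^g,x\rangle$ is a $2$-group for some $g\in\langle R,x\rangle$. This group is conjugate into $D$ under $C_H(F,x)$. So $R$ is abelian, and $g$ centralizes $F$, as required.

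Thus all finite $2$-subgroups $F\le D$ are good. If $g\in N_H(F)$, then $A^{gh}\le D$ for some $h\in C_H(F)$. So $gh\in N_H(D)=D$, and $g$ centralizes $F$. Now apply Burnside's theorem.
\end{proof}

\subsection{Groups of Bounded $2$-Rank}

Here all large members have odd characteristic. By (P3) we may assume that $G$ is infinite, has $2$-rank at least $3$, and has a nonabelian finite $2$-subgroup.

\medskip\noindent\textbf{Step 1.} \emph{There is a finite abelian $2$-subgroup $A$ such that $D=C_G(A)$ is infinite and abelian. There is a finite subgroup $N_0$ of $N=N_G(D)$ such that $D\cap L$ is a standard torus of rank at least $2$ in every member $L\ge N_0$.}

Suppose first that $G$ has a finite maximal $2$-subgroup $S$. By (L5) and Lemma \ref{l:ab}, $C_G(S)$ is abelian, so $N_G(S)$ is locally finite. We claim that $S$ lies in arbitrarily large members. Otherwise every locally finite subgroup containing $S$ is finite. Take a chief series $S=S_0>S_1>\dots>1$. If $N_G(S_j)$ is finite, then $N_G(S_{j+1})/S_{j+1}$ is locally finite by (P1), and so is finite. Hence $G$ is finite, a contradiction.

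By (L4), some $A\trianglelefteq S$ is the Sylow $2$-subgroup of an $S$-invariant standard torus in arbitrarily large members. As $C_S(A)=A$, applying (P2) to $N_G(A)$ shows that $A$ contains all $2$-elements of $D$. So $D$ is abelian by (L5) and Lemma \ref{l:ab}, and it is infinite.

Let $T_0$ be one of these tori, so large that $C_S(O(T_0))=A$, and put $N_0=ST_0$. For a member $L\ge N_0$, the group $C_{\bar L}(A)^\circ$ is a torus containing $O(T_0)$. Its centralizer has an $S$-invariant rational maximal torus \cite[II, 5.16]{SS}. The corresponding torus $T$ of $L$ is standard by (L4). Its Sylow $2$-subgroup lies in $C_S(O(T_0))=A$ and has centralizer $T$. Hence $T=C_L(A)$.

Suppose next that finite $2$-subgroups can be enlarged indefinitely. Let $r$ be the largest rank of a standard torus for which $(q-\e)_2$ is unbounded. Then $r\ge2$. Let $A$ be a homocyclic $2$-subgroup of rank $r$ and large exponent. In a member $L\ge A$, the group $A$ normalizes a standard torus $T$, and a bounded power of $A$ lies in its Sylow torus. That torus therefore has dimension $r$, and $A$ contains all its elements of order $4$. So $C_L(A)=T$ by (L4). Thus $D$ is abelian by Lemma \ref{l:ab}. It is infinite because $L$ can be arbitrarily large. Take $N_0=A$.

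\medskip\noindent\textbf{Step 2.} \emph{A sequence of members.}

The group $D$ has finite rank. So $N$ normalizes the finite group $\{d\in D:d^{|A|}=1\}$, whose centralizer is $D$. Thus $W=N/D$ is finite, and $N$ is countable and locally finite. Choose members $L_i\ge N_0$, over fields $\mathbb F_{q_i}$, such that the groups $N\cap L_i$ increase, cover $W$ and exhaust $N$. Put $T_i=D\cap L_i$. Then $N_{L_i}(T_i)/T_i=W$.

We pass to subsequences freely. So we may assume that the type, the sign $\e$, the simple reflections, and the elements of order at most $4$ chosen in $T_i$ below are independent of $i$.

For a simple reflection $s$, let $J_{s,i}\le L_i$ be as in (L1). Put $I_{s,i}=J_{s,i}$ if this has type $A_1$. Otherwise let $I_{s,i}$ be its $T_i$-invariant subgroup $\SL_2(q_i)$. Choose $w_s\in I_{s,i}$ inducing $s$. The roots involved are linearly independent, so the $w_s$ are simultaneously conjugate in $\bar L_i$ into the Tits group. Hence they generate a group of bounded order.

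Supplements to $D$ in $N$ of bounded order fall into finitely many $D$-classes, because $H^1(W,D/D_0)$ is finite for every finite $W$-invariant $D_0\le D$. After conjugating each $L_i$ by an element of $D$, we may therefore assume that the $w_s$ are independent of $i$. The groups $N\cap L_i$ still increase and exhaust $N$.

\medskip\noindent\textbf{Step 3.} \emph{Choice of $\ell$.}

Fix $s$ such that $I_i=I_{s,i}$ is a long root subgroup $\SL_2(q_i)$. Let $u\in T_i\cap I_i$ have order $4$, and choose $g_i\in I_i$ with $u^{g_i}=w_s$. The group $C=[D,s]$ is the union of the groups $[T_i,s]$, and $[T_i,s]$ has index at most $2$ in the cyclic group $T_i\cap I_i$ of order $q_i-\e$. We note:

\begin{itemize}
\item[$(*)$] Suppose that a finite subgroup $Q\le D$ centralizes almost all $I_i$, and that some $x\in C$ of order greater than $10$ has finitely many conjugates under $C_G(Q,u)$. Then the characteristic of $L_i$ is constant on a subsequence.
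\end{itemize}
Indeed, $g_ig_j^{-1}\in C_G(Q,u)$, so $\langle x,x^{g_i}\rangle$ is constant on a subsequence. By Dickson's list of subgroups of $\SL_2(q_i)$, its order is divisible by the characteristic.

We claim that $C$ involves infinitely many primes. If not, it contains a quasicyclic $p$-group. Put $m=(c!)^2$. Let $Q$ be the Sylow $p$-subgroup of the group of squares in $C_{T_j}(s)$, for a sufficiently large $j$. Then $Q$ centralizes $I_i$ for $i\ge j$, and $C_W(Q^m)=\langle s\rangle$. Since $s$ inverts $u$, we have $C_N(Q^m,u)=D$. So Lemma \ref{l:nil} applies to $C_G(Q^m,u)$.

Let $L\ge\langle Q,u\rangle$ be a member. Its characteristic is odd and, as $j$ is sufficiently large, different from $p$. By Lemma \ref{l:nil}, $\bar T=C_{\bar L}(Q^m,u)^\circ$ is a torus. Also $C_{\bar L}(Q)\le C_{\bar L}(Q^m)^\circ$. To see this, note that $Q^{c!}$ lies in a maximal torus, and that a Weyl group element fixing $Q^{c!}$ centralizes a subtorus containing $Q^m$. By (L5), all elements of odd order in $C_L(Q,u)$ lie in $\bar T$.

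By Lemma \ref{l:ab}, the elements of odd order in $H=C_G(Q,u)$ form an abelian normal subgroup $O$, which has finite rank. The $2$-group $H/O$ is a Shunkov group, so it is abelian by the same lemma. If $p$ is odd, every $p$-element of $C$ lies in $O$ and has finitely many $H$-conjugates. If $p=2$, an element $x$ of the quasicyclic subgroup centralizes each $o\in O$. Indeed, take $L$ to contain $o$ and a root of $x$ of large $2$-power degree; then $x,o\in\bar T$. So $x$ is central in $H$. In both cases $(*)$ applies, and Zsigmondy's theorem gives infinitely many primes in $C$. This proves the claim.

We may now fix a large prime $\ell$ dividing every $q_i-\e$. Let $P=\{d\in D:d^\ell=1\}$. By Lemma \ref{l:prime} with $R=A$, we have $C_G(P)=D$, and no member of characteristic $\ell$ contains $P$. Thus $N_G(P)=N$. In any member $L\ge P$, the subgroup $P$ is maximal elementary abelian and its automizer lies in the real group $W$. So $C_L(P)$ is a torus as in (L1), possibly with the other sign.

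\medskip\noindent\textbf{Step 4.} \emph{Centralizers of hyperplanes.}

Fix a simple reflection $s$. Put $Q=C_P(s)$, $H=C_G(Q)$, $J_i=J_{s,i}$ and $K_i=T_iJ_i$. Note that $N\cap H=D\langle w_s\rangle$. We shall arrange that the $K_i$ increase, with union $H$. We need three observations.

\medskip\noindent(a) \emph{If $x\in D$ and $x^s\ne x$, then $C_H(x)=D$.}

For $h\in C_H(x)$, the group $\langle x,P,P^h\rangle$ is finite and so lies in a member $L$. No element of $C_L(Q,x)$ induces $s$. By (L1), $C_L(Q,x)$ therefore normalizes $P$. Hence $P^h=P$, and $h\in D$.

\medskip
In particular $(*)$ applies, and we may assume that the characteristic is constant. Since the groups $[T_i,s]$ increase, each $q_{i+1}$ is a power of $q_i$.

\medskip\noindent(b) \emph{Let $y\in H\setminus N$ with $y^2\in D$. There are a finite group $J\le C_H(y^2)$ and an element $g\in J$ such that $y^g\in Dw_s$ and $J=\langle N\cap J,C_J(y^g)\rangle$.}

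By the Shunkov property, $\langle P,y\rangle$ lies in a member $L$. As $y\notin N$, we have $C_L(Q,y^2)=C_L(P)J$ with $J$ of type $A_1$ or $A_2$. The element $y$ induces an inner-diagonal automorphism of order $2$ on $J$. Some $J$-conjugate $y^g$ inverts $[P,s]$, and its centralizer generates $J$ together with $N\cap J$.

\medskip\noindent(c) \emph{Let $x\in D$ have order $2$ or $4$. Suppose that the groups $C_{K_i}(x^2)$ contain $w_s$ and increase, with union $K$. Let $B_i$ be their derived groups. Assume one of the following:}
\begin{itemize}
\item[(i)] $B_i\cong\SL_2(q_i^k)$ \emph{and} $C_H(x)=D$;
\item[(ii)] $B_i\cong\PSL_2(q_i^k)$ \emph{and} $C_H(x)\le N$;
\item[(iii)] $B_i\cong\SL_3^{-\e}(q_i)$, $x^2=1$ \emph{and} $C_H(x)\le K$.
\end{itemize}
\emph{Then $C_H(x^2)=K$.}

Let $h\in C_H(x^2)$ and $y=x^h$. Suppose first that $y\in N$. If $y$ centralizes a $K$-conjugate $P_1$ of $P$, then $P_1^{h^{-1}}\le C_H(x)\le K$ is also $K$-conjugate to $P$. Since $N\cap H\le K$, this gives $h\in K$.

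If there is no such $P_1$, we are in case (i) or (ii), and $C_{B_i}(y)$ contains a cyclic group $X_i$ of odd order $(q_i^k+\e^k)/2$. These groups increase. So $|X_1|$ is prime to every $q_i^k-\e^k$, and hence to the order of every element of $[D,s]$. On the other hand, $X_1\le D^h$, and $X_1$ is inverted by some $v\in B_1$ with $y^v\in yZ(B_1)$. This $v$ normalizes $D^h$: in case (ii) it centralizes $y$, and in case (i) we have $y^v\in C_H(y)=D^h$. It follows that $X_1^{h^{-1}}\le[D,s]$, a contradiction.

If $y\notin N$, take $J$ and $g$ from (b). We have just shown that $hg\in K$. So $C_H(y^g)\le K$, whence $J\le K$ and $h\in K$. This proves (c).

\medskip
Suppose now that $J_i$ has type $A_1$, and let $\alpha$ be one of its roots. Let $\Lambda$ consist of the cocharacters of the Sylow torus lying in the coroot lattice. If $\langle\alpha,\lambda\rangle$ is odd for some $\lambda\in\Lambda$, put $t=\lambda(-1)$. There is such a $\lambda$ unless $J_i$ is a long root $\SL_2(q_i)$ in $\operatorname{PSp}_{2r}(q_i)$ or $\PSL_{2r}^{-\e}(q_i)$. In those cases let $t\in T_i$ be the image of a matrix with eigenvalues $\pm\sqrt{-1}$ on each of the $r$ planes defining the torus. Thus $t$ is always an involution acting nontrivially on $J_i$.

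If $J_i\cong\SL_2(q_i^k)$, then $t^s\ne t$, so $C_H(t)=D$. If $J_i\cong\PSL_2(q_i^k)$, we claim that $C_H(t)\le N$. Put $x=\lambda(\sqrt{-1})$, so that $C_H(x)=D$ by (a). The square of an element of $Dw_s$ centralizes almost all $J_i$, so it is not $t$. By (b), for $h\in C_H(t)$ we must have $x^h\in D$. Hence $D^h=D$, as claimed.

In either case $t$ acts on $J_i$ as an element $u\in T_i\cap J_i$ of order $4$ or $2$. Choose $g_i\in J_i$ with $u^{g_i}=w_s$. Then $t^{g_i}=tu^{-1}w_s$ is independent of $i$, so $g_ig_j^{-1}\in N$. For $i\le j$ this gives
$$K_i=\langle T_i,T_i^{g_i}\rangle=\langle T_i,T_i^{g_j}\rangle\le K_j.$$
Now (c), with $x=t$, gives $H=\bigcup K_i$.

It remains to treat $J_i\cong\SL_3^{-\e}(q_i)$. This occurs for just one simple reflection, and only for $L_i\cong\PSL_{2r+1}^{-\e}(q_i)$. Let $u\in T_i\cap I_{s,i}$ have order $4$ and put $z=u^2$. Since $C_H(u)=D$, the preceding argument shows that the groups $T_iI_{s,i}=C_{K_i}(z)$ increase. By (c), their union is $C_H(z)$.

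Together with the subgroups for the other simple reflections, $T_iI_{s,i}$ generates the image $G_i$ of $\GL_{2r}^{-\e}(q_i)$. So the $G_i$ increase, and so do their centers $Z_i$. Put $Z=\bigcup Z_i$ and $\mathbb F=\bigcup\mathbb F_{q_i}$.

Choose an involution $v\in J_1\cap Dw_s$. It is conjugate to $z$ in $J_1$, so $C_H(v)'\cong\SL_2(\mathbb F)$. This group contains $Y_i=C_{J_i}(v)'\cong\SL_2(q_i)$. The group $Z_i$ acts on $Y_i$ as a subgroup of index at most $2r+1$ in a torus of $\PGL_2(q_i)$ of order $q_i+\e$. Thus the image of $Z$ has finite index in a torus $\hat Z$ of $\PGL_2(\mathbb F)$.

The subgroups $\SL_2(q_i)$ of $\SL_2(\mathbb F)$ normalized by $Z_i$ form a single $\hat Z$-class, and these classes have representatives forming a chain. So, after conjugating each $L_i$ by an element of $Z$ and passing to a subsequence, we may assume that the $Y_i$ increase. This conjugation fixes $G_i$ pointwise. Now $J_i=\langle I_{s,i},Y_i\rangle$, so the $K_i$ increase, and (c) with $x=z$ gives $H=\bigcup K_i$.

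\medskip\noindent\textbf{Step 5.} \emph{The subgroup $M$.}

By (L1), (L2) and Step 4, the $L_i$ increase. Their union $M$ contains $N$, and it contains $C_G(C_P(s))$ for every reflection $s$. By (L1) and (L2) again, every member containing $P$ lies in $M$. So Theorem \ref{t:main2} applies.

\subsection{Groups of Unbounded $2$-Rank}

Call a Lie type \emph{recurrent} if there are arbitrarily large members of that type in characteristic $2$. Fix $b$ such that every member containing an elementary abelian group of order $b$ is large, of characteristic $2$, and of recurrent type. Let $r$ be the largest rank of an $\e$-torus, of either sign, in a recurrent type.

The end of the next proof is the classical argument with two involutions; compare \cite{BF, Be}.

\begin{lemma}\label{l:two}
Let $Q\le G$ be finite and $H=C_G(Q)$. Suppose that in every large member $L\ge Q$ of characteristic $2$, the group $C_L(Q)$ has odd order or is $Z\times J$, with $Z$ abelian of odd order and $J\cong\SL_2(2^f)$ or $\Sz(2^f)$. Suppose that the second case occurs with $2^f\ge4b$.

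Then all involutions of $H$ are conjugate. If $x$ is one of them, the involutions of $C_H(x)$ generate an elementary abelian group $\hat X$. The finite subgroups of $B=N_H(\hat X)$ lie in Borel subgroups of such groups $Z\times J$, and $B$ induces a locally cyclic group on $\hat X$ which is regular on the involutions.
\end{lemma}

\begin{proof}
Let $X\le H$ be finite and elementary abelian of order at least $4b$. Put $\hat X=\{x\in C_H(X):x^2=1\}$. Any two elements of $\hat X$ lie with $X$ in a group $Z\times J$, so they commute. Thus $\hat X$ is an elementary abelian group. A finite subgroup of $B=N_H(\hat X)$ normalizes a finite subgroup of $\hat X$ containing $X$ and any given element of $\hat X$. So it lies in a Borel subgroup as stated. It follows that each element of $B$ acts on $\hat X$ trivially or without nontrivial fixed points, and that all involutions of $B$ lie in $\hat X$.

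We claim that, for finite $1\ne X_1\le\hat X$, every involution $y\in C_H(X_1)$ lies in $\hat X$. This implies that $N_H(X_1)\le B$. If $|X_1|\ge b$, then $y$ commutes with each element of $X$, as above. Now use downward induction on $|X_1|$, and suppose that $y\notin\hat X$.

For $x\in\hat X\setminus X_1$, let $S$ be a Sylow $2$-subgroup of the dihedral group $\langle x,y\rangle$ containing $x$. By induction $N_S(S\cap B)\le B$. So $S\le B$, and then $S\le\hat X$. If $|S|=4$, the central involution of $\langle x,y\rangle$ lies in $X_1$, again by induction. Hence $y$ is conjugate in $\langle x,y\rangle$ to an element of $xX_1$. Thus all the groups $\langle X_1,x\rangle$ are conjugate under $C_H(X_1)$. The conjugating elements lie in $B$ and centralize $X_1$, so they centralize $\hat X$. This is absurd, and the claim follows.

Fix an involution $y\notin\hat X$. For each involution $x\in\hat X$, the product $xy$ has odd order. So some involution $j_x$ interchanges $x$ and $y$. Hence all involutions are conjugate, and $j_x$ interchanges $\hat X$ with the conjugate $\hat Y$ containing $y$. The products $j_xj_{x'}$ show that $\Delta=B\cap N_H(\hat Y)$ is transitive on the involutions of $\hat X$. The finite subgroups of $\Delta$ have odd order, so they are abelian and induce cyclic groups. Now apply Lemma \ref{l:ab}.
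\end{proof}

If $r=1$, the lemma applies with $Q=1$. Every member then has a strongly embedded subgroup, and so has twisted rank one \cite{Be}. By (P3), we may assume that $r\ge2$.

Call a large member $L$ of characteristic $2$ \emph{full} if it has an $\e$-torus $T$ of rank $r$. Write $q=2^f$. A \emph{level} of $L$ is a divisor $d$ of $f$ with $2^d-\e\mid q-\e$. By Zsigmondy's theorem, each large level $d$ gives a large prime divisor of $q-\e$ modulo which $2$ has order $d$ or $2d$.

For a set $\pi$ of large prime divisors of $q-\e$, let $P_\pi$ be generated by the elements of $T$ with order in $\pi$. Call $\pi$ \emph{admissible} if it is nonempty and the orders of $2$ modulo its primes do not all have the same nontrivial $3$-part. If a level $d$ is divisible by $3$, then $d/3$ is also a level. So the set of all large prime divisors is admissible. If the number of levels is large, it stays admissible when any one prime is removed.

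\medskip\noindent\textbf{Step 1.} \emph{If $\pi$ is admissible and $s$ is a reflection, then Lemma \ref{l:two} applies to $Q_\pi=C_{P_\pi}(s)$.}

Let $L'\ge Q_\pi$ be a large member of characteristic $2$. The center of the Levi subgroup $C_{\bar L'}(Q_\pi)$ has dimension at least $r-1$. If $\bar L'$ has rank at most $r$, this Levi subgroup has semisimple rank at most $1$. Otherwise $L'$ has type ${}^2D_{r+1}$, ${}^3D_4$ or ${}^2F_4$. The Levi subgroups in these types have the required form, with one exception: a factor $\SL_3^\pm(q')$ in ${}^3D_4(q')$. For this, every prime in $\pi$ would divide $q'^4+q'^2+1$, contrary to admissibility.

It follows that $C_{L'}(Q_\pi)$ is a torus in any member $L'\ge Q_\pi$ whose characteristic is odd and not in $\pi$. Indeed, Lemma \ref{l:two} excludes subgroups $\SL_2(q')$ and $\PSL_2(q')$ with $q'$ large and odd.

\medskip\noindent\textbf{Step 2.} \emph{We can choose $L$ and $\pi$ so that $D=C_G(P_\pi)$ is abelian, $N=N_G(D)$ has $N/D$ finite, and every finite subgroup of $N$ lies in a member of characteristic $2$.}

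Suppose first that the number of levels of full members is unbounded. Choose $L$ with a large number of levels, and take it of type ${}^2F_4$ if the number is unbounded for full members of that type. Let $\pi$ consist of all large prime divisors of $q-\e$.

Let $L'\ge P_\pi$ be a member. In characteristic $2$, $C_{L'}(P_\pi)$ is a torus by the choice of $r$. In odd characteristic, remove the characteristic from $\pi$ and apply Step 1. This shows that $C_{L'}(Q_\pi)$ lies in a torus. So $D$ is abelian by Lemma \ref{l:ab}. It has finite rank, and hence $N/D$ is finite. A member containing $N_L(T)$ has characteristic $2$, since the centralizer of $Q_\pi$ in it is nonabelian. This proves Step 2 in this case.

Suppose now that the number of levels is bounded. Choose a full member $L$, of type ${}^2F_4$ if that type is recurrent and $r=2$. The $3'$-part of $f$ is a large level, and it gives an admissible set $\pi=\{\ell\}$. Apply Lemma \ref{l:two} to $H=C_G(Q_\pi)$.

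We claim that $\hat X$ is finite. Otherwise, take members $L'$ containing $Q_\pi$, $X$ and suitable elements of $B$. The Borel subgroups of their factors $J$ induce arbitrarily long chains of cyclic groups on $\hat X$. So the degrees $f'$ of their fields have unboundedly many divisors. By the description in Step 1, these members are full, either with sign $+1$, or with sign $-1$ and $\ell\mid 2^{f'}+1$. In the latter case $\ell$ determines the $2$-part of $f'$. So the number of levels is unbounded, a contradiction.

Hence the finite subgroups of $C_H(x)$, for an involution $x\in\hat X$, have bounded order. By Lemma \ref{l:ab} and (P2), $C_H(x)$ is finite. By (P1), $H$ is locally finite. So it is a finite group $Z\times J$, with $J\cong\SL_2(q_0)$ or $\Sz(q_0)$, and it lies in a member of characteristic $2$. Thus $D$ is a torus of that member, and $N=N_G(P_\pi)$ is finite.

Let $L'\ge N$ be a member. By Step 1 its characteristic is $2$ or $\ell$. Suppose that it is $\ell$. Since $N$ is absolutely irreducible on $P_\pi$, we have $O_\ell(N)=P_\pi$. By the Borel--Tits theorem, $N$ is a parabolic subgroup of $L'$ with radical $P_\pi$. So $D=P_\pi$, and $q_0=\ell\pm1$. The center of a Levi complement induces a group of scalars on $P_\pi$, of bounded index in $\mathbb F_\ell^*$. It normalizes $Q_\pi$, and hence $J$. But the automizer of $[P_\pi,s]$ in $\operatorname{Aut}(J)$ has order at most $2\log_2q_0$. As $\ell$ is large, this is a contradiction.

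\medskip\noindent\textbf{Step 3.} \emph{The subgroup $M$.}

Fix $\ell\in\pi$ and put $P=P_{\{\ell\}}$. By Step 2, $D$ has no involutions, $C_N(P)=D$, and $W=N/D$ is the automizer of $P$ in a member $L'\geq P_\pi$ of characteristic $2$.

We claim that $W$ is real. By the choice of $r$, this could fail only if $r=2$ and $L'$ has type ${}^3D_4$ or ${}^2F_4$. In the first case $W$ would be $\SL_2(3)$, which contains no reflection of order $2$. In the second case $L$ was chosen of type ${}^2F_4$. Then $2$ has odd order modulo $\ell$, so $P$ lies in the split torus of $L'$. This proves the claim.

By Lemma \ref{l:prime}, $C_G(P)=D$ and no member of characteristic $\ell$ contains $P$. By (L2), in any member $L'\ge P$ the group $T'=C_{L'}(P)$ is a torus of rank $r$ as in (L1). It has odd order, so $L'$ has characteristic $2$ and is full.

Let $L''$ be a member containing $N_{L'}(T')$. We show that $L'\le L''$. Let $s$ be a reflection of $L'$, with associated subgroups $J'\le L'$ and $J''\le L''$. An involution $v\in J'$ inducing $s$ lies in $J''$. Let $X'$ and $X''$ be the centers of the Sylow $2$-subgroups of $J'$ and $J''$ containing $v$. Since $[T',s]\le[T'',s]$, the order of $X''$ is a power of that of $X'$.

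Both $J'$ and $J''$ centralize $C_{T'}(s)$. By Step 1 for $L'$, they lie in a group to which Lemma \ref{l:two} applies. The involutions of $X'$ and of $X''$ are the orbits of $v$ under subgroups of orders $|X'|-1$ and $|X''|-1$ of one locally cyclic group. So $X'\le X''$, and $J'=\langle X',[T',s]\rangle\le J''$. By (L1) and (L2), $L'\le L''$.

Since $N$ is countable and locally finite, the members containing $P$ form a directed set with a cofinal chain. Their union $M$ satisfies the hypotheses of Theorem \ref{t:main2}. This completes the proof of Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:main2}}

We keep the notation of Section \ref{s:known}. Let $r$ be the rank of $P$, and put $D=C_M(P)$ and $W=N_M(P)/D$. The $\ell$-subgroups of $M$ are abelian, the elementary ones are conjugate into $P$, and $W$ controls fusion in $P$.

Let $\U$ be the set of finite subgroups all of whose finite overgroups lie in $M$. Thus $P\in\U$. We have:
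\begin{itemize}
\item[(1)] If $F\in\U$ and $F^g\le M$, then $g\in M$.
\item[(2)] If $F_1$ is normal of prime index in $F\in\U$, then $N_G(F_1)\le M$.
\end{itemize}
For (1), the locally finite group $M^{g^{-1}}$ contains $F$, so it lies in $M$. As $g$ has finite order, it normalizes $M$. Then $M\langle g\rangle$ is locally finite, and $g\in M$. For (2), the Shunkov property shows that $\langle F,F^g\rangle$ is finite for $g\in N_G(F_1)$, and (1) applies.

\subsection{Subgroups of $P$}

Let $1\le k<r$, and suppose that all subgroups of $P$ of rank $k+1$ lie in $\U$. Let $E\le P$ have rank $k$, so that $N_G(E)\le M$ by (2). Suppose that $L\ge E$ is a member not contained in $M$. Then $E$ is a maximal elementary abelian subgroup of $L$. If $L$ had characteristic $\ell$, then $E$ would be a Sylow subgroup of its normalizer, and hence of $L$. This contradicts (L3). By (L2), $N_W(E)$ therefore acts nontrivially and irreducibly on $E$.

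Suppose that $k\ge2$, and let $Q\le P$ have rank $k-1$. More than $\ell$ subgroups $E\le P$ of rank $k$ contain $Q$. An element of $W$ normalizing two of them normalizes $Q$. Since $\ell>|W|$, one of them satisfies $N_W(E)\le N_W(Q)$. By the previous paragraph this $E$ lies in $\U$. So $N_G(Q)\le M$ by (2). As $Q$ was arbitrary, the generation statement in (L2) shows that all subgroups of $P$ of rank $k$ lie in $\U$.

By induction, all noncyclic subgroups of $P$ lie in $\U$. So $N_G(\langle a\rangle)\le M$ for every $a\in M$ of order $\ell$. If also $a\in M^g$, then $C_{M^g}(a)\le M$ contains an $M^g$-conjugate of $P^g$. Thus (1) gives:
\begin{itemize}
\item[(3)] If $M\cap M^g$ contains an element of order $\ell$, then $g\in M$.
\end{itemize}

Since $\ell$ is large, there is $a_0\in P$ which is not an eigenvector of any nonscalar element of $W$. Then $C_M(a_0)=D$. The only possible scalars in $W$ are $\pm1$. If $-1\notin W$, the case $k=1$ above shows that $\langle a_0\rangle\in\U$, and (2) gives $G=M$.

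So assume that $-1\in W$. Call $1\neq a\in P$ \emph{plain} if the automizer of $\langle a\rangle$ has order $2$. For example, $a_0$ is plain. A member which contains a plain element $a$ and does not lie in $M$ is one of the groups listed in (L2), and the centralizer of $a$ in it is cyclic. Hence:
\begin{itemize}
\item[(4)] If a four-group $V$ centralizes a plain element $a$, then $V\langle a\rangle\in\U$ and $N_G(V)\le M$.
\end{itemize}

\subsection{The Centralizer of an Involution}

We show that $C_G(t)\le M$ for some involution $t\in M$.

Suppose first that a four-group $V=\langle t,x\rangle\le M$ centralizes a plain element $a$, and that its automizer in $M$ has order prime to $3$. Put $H=C_G(t)$. For $h\in H$, the group $\langle t,a,x^h\rangle$ is finite, so it lies in a member $L$. If $L\not\le M$, then $L$ has odd characteristic by (L2), and the automizer of $V^h$ has order divisible by $3$. This contradicts (4).

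So the normal subgroup $Y=\langle x^H\rangle$ of $H$ lies in $M$. Then $Y\langle t,a,a^h\rangle$ is locally finite and contains $V\langle a\rangle$. Hence $a^h\in M$, and $h\in M$ by (3).

There is such a $V$ in characteristic $2$. Take a reflection $s$ for which $J_s$ contains a long root subgroup $X$. In ${}^2F_4$, take $X$ to be the center of a Sylow $2$-subgroup of $J_s\cong\Sz(q)$. Distinct conjugates of $X$ meet trivially, and its normalizer acts on it by scalars. So we can take $1\ne t\in X$ and any $x\in X\setminus\mathbb F_4t$. Choose $a\in C_P(s)$ so that every element of $W$ normalizing $\langle a\rangle$ acts as a scalar on $C_P(s)$. Such an element centralizes $s$, so it acts on the real reflecting hyperplane, and the scalar is $\pm1$. Thus $a$ is plain and centralizes $V$.

There is also such a $V$ in odd characteristic if the absolute Weyl group does not contain $-1$. The type is then $A_m$ with $m\ge3$, $D_m$ with $m\ge5$ odd, or $E_6$. We take $a=a_0$ and generate $V$ by two involutions of $D$ which are not conjugate in $M$. One is the central involution of a long root $\SL_2$. For the other, take:
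\begin{itemize}
\item in $A_m$ with $m$ odd, the involution with eigenvalues $\pm\sqrt{-1}$ on each plane defining the torus;
\item in $A_m$ with $m$ even, an involution having $-1$ as an eigenvalue of multiplicity $4$;
\item in $D_m$, an involution having $-1$ as an eigenvalue of multiplicity $8$;
\item in $E_6$, an involution of the second class, taken in the torus of $F_4$.
\end{itemize}

In the remaining case the characteristic is odd, and every element of $M$ inverting $a_0$ inverts $D$. Let $J$ be a long root $\SL_2$ associated with a reflection. Let $x\in J$ have order $4$, and put $t=x^2\in D$ and $H=C_G(t)$. For $h\in H$, let $L$ be a member containing the finite group $\langle a_0,x^h\rangle$.

Suppose that $L\not\le M$. As $t$ centralizes $a_0$, the characteristic of $L$ is odd. It is not a Ree group, since it has an element of order $4$. It is not $\PSL_3^\pm(q)$, since $C_L(a_0)\le D$ is inverted by an element of $L$. So $L\cong\PSL_2(q)$, and $C_L(t)=N_L(\langle a_0\rangle)\le M$. Thus $x^h\in M$ in all cases. The normal subgroup $\langle x^H\rangle$ of $H$ contains $J$ and lies in $M\cap M^h$. By (3), $h\in M$.

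\subsection{Conclusion}

Suppose that $G\ne M$. Since $M$ is simple and self-normalizing, every involution of $M$ has a $G$-conjugate $y\notin M$. The finite group $\langle a_0,y\rangle$ lies in a member $L\not\le M$. By (L2), $y$ is conjugate in $L$ to an involution $v$ inverting $a_0$. Note that $v\in M$.

In odd characteristic, take $y$ conjugate to $t$. Then $v=t^g$ for some $g\in G$, and $C_G(v)\le M^g$. The centralizer of an involution in a simple algebraic group of rank at least $2$ has nonabelian identity component. So $C_M(v)$ contains an element of order $\ell$, and $g\in M$ by (3). Hence $L=\langle a_0,C_L(v)\rangle\le M$, a contradiction.

In characteristic $2$, the involutions inverting $a_0$ lie in one coset of $D$. They are conjugate, since $D$ has no involutions. So all involutions of $M$ are conjugate in $G$. However, $M$ has an involution $u$ which is not $M$-conjugate to $t$ and which centralizes an element of order $\ell$. If $W$ has two classes of reflections, take $u\in J_{s'}$ with $s'$ not conjugate to $s$. Otherwise $r\ge4$, and we take a product of root elements for two orthogonal roots. Write $u=t^g$. Then $C_M(u)\le M\cap M^g$, so $g\in M$ by (3). This contradiction completes the proof.

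\begin{thebibliography}{MMLM}

\bibitem[Be]{Be} H. Bender, Transitive Gruppen gerader Ordnung, in denen jede Involution genau einen Punkt festl\"a{\ss}t, J. Algebra 17 (1971), 527--554.

\bibitem[BF]{BF} R. Brauer and K. A. Fowler, On groups of even order, Ann. of Math. 62 (1955), 565--583.

\bibitem[BM]{BM} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis, Math. Ann. 292 (1992), 241--262.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, Ast\'erisque 212 (1993), 7--92.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem[HS]{HS} B. Hartley and G. Shute, Monomorphisms and direct limits of finite groups of Lie type, Quart. J. Math. 35 (1984), 49--71.

\bibitem[Ko]{Ko} E. I. Khukhro and V. D. Mazurov (eds.), Unsolved Problems in Group Theory: The Kourovka Notebook, arXiv:1401.0300.

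\bibitem[LM]{LM} D. V. Lytkina and V. D. Mazurov, Locally finite periodic groups saturated with finite simple orthogonal groups of odd dimension, Siberian Math. J. 62 (2021), 462--467.

\bibitem[LSS]{LSS} D. V. Lytkina, A. I. Sozutov and A. A. Shlepkin, $2$-rank two periodic groups saturated with finite simple groups, Sib. \`Elektron. Mat. Izv. 15 (2018), 786--796.

\bibitem[MMLM]{MMLM} X. J. Ma, Y. M. Mao, D. V. Lytkina and V. D. Mazurov, Periodic groups saturated with finite simple unitary groups of degree $4$ over finite fields of odd characteristic, Siberian Math. J. 65 (2024), 1165--1169.

\bibitem[MT]{MT} G. Malle and D. Testerman, Linear Algebraic Groups and Finite Groups of Lie Type, Cambridge Univ. Press, 2011.

\bibitem[Se]{Se} G. M. Seitz, Generation of finite groups of Lie type, Trans. Amer. Math. Soc. 271 (1982), 351--407.

\bibitem[S1]{S1} A. A. Shlepkin, About periodic Shunkov group saturated with finite simple groups of Lie type rank $1$, Bull. Irkutsk State Univ. Ser. Math. 16 (2016), 102--116.

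\bibitem[S2]{S2} A. A. Shlepkin, About Shunkov groups, saturated with linear and unitary groups of dimension $3$, Sib. \`Elektron. Mat. Izv. 13 (2016), 341--351.

\bibitem[S3]{S3} A. A. Shlepkin, Periodic groups saturated with finite simple groups of Lie type of rank $1$, Algebra i Logika 57 (2018), 118--125.

\bibitem[S4]{S4} A. A. Shlepkin, Groups saturated with groups of Lie type of ranks $1$ and $2$ (in Russian), abstract, Lomonosov 2019 conference, Moscow.

\bibitem[Sh]{AKS} A. K. Shlepkin, On the periodic part of some Shunkov groups, Algebra i Logika 38 (1999), 96--125.

\bibitem[Shu]{Shu} V. P. Shunkov, On periodic groups with an almost regular involution, Algebra i Logika 11 (1972), 470--493.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[Th]{Th} S. Thomas, The classification of the simple periodic linear groups, Arch. Math. 41 (1983), 103--116.

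\bibitem[WGLM]{WGLM} Z. Wang, W. Guo, D. V. Lytkina and V. D. Mazurov, Periodic groups saturated with finite simple symplectic groups, Algebra and Logic 63, no.~2, 98--104.

\end{thebibliography}

\end{document}
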